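\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\wFDR}{\overline{\mathrm{FDR}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Renv}{R^{\mathrm{env}}}
\newcommand{\hG}{\widehat G}

\title{Optimal adaptive FDR control under positive dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under positive regression dependence (PRDS), the linear step-up procedure has
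false discovery rate (FDR) at most $\pi_0\alpha$, where $\pi_0$ is the unknown
proportion of true null hypotheses. We determine how much of the factor $\pi_0$
an adaptive procedure can recover while keeping its FDR below $\alpha$ for all
PRDS distributions. First, for a concave limiting distribution of the $p$-values,
we compute the largest proportion of hypotheses that such a procedure can reject.
Second, we give a procedure without tuning parameters that controls the FDR under
PRDS for any number of hypotheses and always contains the linear step-up
procedure. It attains the optimal proportion whenever $\pi_0\ge1/2$, matches the
oracle in all Dirac-uniform configurations, and attains at least $27/28$ of the
optimum for every $\pi_0$. The value $1/2$ is sharp: below it, no procedure is
optimal for all distributions at once. The new procedure is asymptotically at
least as powerful as the recent closed BH procedure, and can be much more so.
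Finally, we show that the two-stage procedure of Benjamini, Krieger and Yekutieli
does not control the FDR under PRDS.
\end{abstract}

\section{Introduction}

\subsection{Adaptive multiple testing under dependence}

The linear step-up (LSU) procedure of \citet{BH95} is the standard way to control
the false discovery rate. Its guarantee holds not only for independent
$p$-values, but also under the positive dependence condition called PRDS
\citep{BY01}. In both cases the FDR is at most $\pi_0\alpha$, so that part of the
error budget $\alpha$ is unused when many null hypotheses are false. An
\emph{adaptive} procedure tries to use this remainder without knowing $\pi_0$.

Under independence, many solutions are available
\citep{STS04,BKY06,BR09,FDR09}. Under PRDS, earlier results are of three kinds.
\begin{itemize}
\item \emph{Two-stage procedures.} \citet{BR09} proved FDR control for adaptive
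procedures that divide $\alpha$ between an estimation stage and a testing stage.
With their default parameters, the main one beats the LSU only if its first stage
rejects more than $62.5\%$ of the hypotheses, and it can lose a factor $2$ in the
level. Improvements that use knowledge of the joint distribution were given by
\citet{HS13}; see also \citet{FL22}.
\item \emph{Uniform improvements of the LSU.} \citet{SG17} replaced the number
$m$ of hypotheses by $m-1$ once the LSU has made a rejection. Using the e-closure
principle of \citet{Xu25}, \citet{Goe26} obtained the \emph{closed BH} procedure,
whose gain does not vanish as $m$ grows. To our knowledge this is the best
available result under PRDS alone.
\item \emph{Negative results for particular procedures.} The LSU is optimal
within a class of step-up procedures with fixed thresholds \citep{GR08}, and
Storey's procedure can fail to control the FDR \citep{HJ15}.
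\end{itemize}
We are not aware of a sharp bound applying to \emph{all} procedures that control
the FDR under PRDS. Here we prove such a bound and construct a procedure that
reaches it.

\subsection{Overview of this paper}

Throughout, FDR control is required for every $m$ and every PRDS distribution.
Power is measured by the limiting proportion of rejections when the $p$-values are
drawn from a concave distribution function $G$. Our contributions are as follows.
\begin{enumerate}
\item We introduce the \emph{envelope procedure}. It controls the FDR at level
$\alpha$ under PRDS and rejects every hypothesis rejected by the LSU at the same
level (Theorem~\ref{th_control}).
\item We find the largest attainable proportion of rejections, $r^*(G)$
(Theorem~\ref{th_limit}). It is in general smaller than that of the oracle which
knows $\pi_0$.
\item The envelope procedure attains $r^*(G)$ when $\pi_0\ge 1/2$ and in all
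Dirac-uniform configurations. In the remaining cases it attains at least
$\frac{27}{28}r^*(G)$ (Theorem~\ref{th_opt}).
\item No procedure attains $r^*(G)$ throughout a range $\pi_0\ge\pi$ with
$\pi<1/2$ (Theorem~\ref{th_half}).
\end{enumerate}
We also show that the envelope procedure asymptotically dominates closed BH
(Proposition~\ref{prop_cbh}). Lastly, \citet{BR09} asked whether the adaptive
procedures that were robust in their simulations control the FDR under some form
of dependence. For PRDS, Proposition~\ref{prop_plugin} gives a negative answer for
the three plug-in procedures concerned.

Section~\ref{sec_prelim} fixes the framework. Section~\ref{sec_new} presents the
new procedure, Section~\ref{sec_opt} studies optimality, and
Section~\ref{sec_concl} concludes. The proofs are in Section~\ref{sec_proofs}, and
two probabilistic lemmas are in Section~\ref{sec_lemmas}.

\section{Preliminaries}\label{sec_prelim}

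\subsection{Multiple testing framework}

We fix a level $\alpha\in(0,1/2)$. Let $\cH$ be a set of $m$ null hypotheses and
$\cH_0$ the unknown subset of true ones, with $m_0=|\cH_0|$ and $m_1=m-m_0$. We
observe $\bp=(p_h,h\in\cH)\in[0,1]^\cH$, where $\Pro(p_h\le t)\le t$ for
$h\in\cH_0$ and $t\in[0,1]$. The ordered $p$-values are
$p_{(1)}\le\dots\le p_{(m)}$, and $\hG$ is their empirical distribution function.
A \emph{procedure} is a measurable map $\bp\mapsto R\subset\cH$, and
\[
\FDP(R)=\frac{|R\cap\cH_0|}{|R|\vee1},\qquad \FDR(R)=\E[\FDP(R)].
\]
We call $R$ \emph{non-increasing} if $|R|$ is non-increasing in each $p$-value,
and \emph{symmetric} if $|R|$ is unchanged when the $p$-values are permuted.

\begin{definition}[PRDS, valid procedure]
The family $\bp$ is PRDS on $\cH_0$ if $u\mapsto\Pro(\bp\in D\mid p_h=u)$ is
non-decreasing for every $h\in\cH_0$ and every measurable set $D$ whose indicator
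is coordinate-wise non-decreasing. Let $\wFDR(R)$ be the supremum of $\FDR(R)$
over all $\cH_0$ and all such distributions. We call $R$ \emph{valid} if
$\wFDR(R)\le\alpha$.
\end{definition}

\subsection{Step-up procedures and adaptivity}

The step-up procedure with non-decreasing threshold collection $\Delta$ rejects
the $k$ smallest $p$-values, where $k$ is the largest index with
$p_{(k)}\le\Delta(k)$, or $0$ if there is none. The LSU at level $a$ uses
$\Delta(k)=ak/m$, and the \emph{oracle} is the LSU at level $\alpha/\pi_0$. We
write $\hat b$ for the proportion of hypotheses rejected by the LSU at level
$\alpha$. It is non-increasing in each $p$-value and satisfies
$\hG(\alpha\hat b)=\hat b$.

The PRDS result of \citet[Section~4]{BR09}, with their default parameters, reads
as follows. If the LSU at level $\alpha/4$ rejects a proportion $\hat b_0$, then
the LSU at the data-dependent level
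\begin{equation}\label{eq_BR}
\frac{\alpha/2}{1-\sqrt{(2\hat b_0-1)_+}}
\end{equation}
is valid.

\subsection{Rejection rates in the random effects model}

To compare procedures, we let $m\to\infty$ and draw the $p$-values independently
from a concave distribution function $G$ on $[0,1]$, possibly with an atom at $0$.
We denote this law by $\Pro_G$. The \emph{rejection rate} of a sequence of
procedures $R=(R_m)$ is
\[
\rho(R,G)=\sup\{r\in[0,1]:\ \Pro_G(|R_m|\ge rm)\to1\}.
\]
The sequence is valid if each $R_m$ is.

Let $\cG$ be the set of concave $G$ such that $G(t)>t/\alpha$ for some $t$. This
is the usual condition for the LSU to reject a positive proportion of the
hypotheses \citep{Chi07}. For $G\in\cG$ and $a\in[\alpha,1)$, the LSU at level $a$
has rate \citep{GW02}
\[
b_a(G)=\sup\{r\le1:\ G(ar)>r\}.
\]
Let $\cG(\pi)$ consist of the $G\in\cG$ that can be written
\[
G(t)=\pi_0t+(1-\pi_0)F(t)
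\]
with $\pi_0\ge\pi$ and $F$ a concave distribution function. One-sided Gaussian
location alternatives are of this form. The \emph{Dirac-uniform} configurations
are those with $F\equiv1$ and $0<\pi_0<1$.

\section{A new adaptive procedure with provable FDR control under positive
dependence}\label{sec_new}

Suppose that we want to reject a proportion $r\in(0,1]$ of the hypotheses. For
each possible value $x\in[0,1]$ of the proportion of false nulls, consider the
line
\[
L_{x,r}(t)=x+\frac{(1-x)(r-x)}{\alpha r}\,t .
\]
If $\hG$ reaches this line at some threshold $t\le\alpha r/(1-x)$, then the FDP
can be bounded through the number of null $p$-values below $t$
(Lemma~\ref{lem_count}). The main issue is where to check each line. We use the
thresholds
\begin{equation}\label{eq_theta}
\theta_x(r)=
\begin{cases}
\dfrac{\alpha r}{1-x}\wedge\dfrac{\alpha r}{1+r-2x} & \text{if } x\le1/2,\\[3mm]
\dfrac{\alpha r}{1-x}\wedge\tau_x & \text{if } x>1/2,
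\end{cases}
\qquad\quad
\tau_x=\frac{\alpha x}{(1-\alpha)(1-x)+\alpha x},
\end{equation}
with the conventions $\alpha r/0=\infty$ and $\theta_x(0)=0$.

\begin{definition}[Envelope procedure]
A value $r\in\{1/m,\dots,1\}$ is \emph{feasible} if
\begin{equation}\label{eq_feas}
\hG(\theta_x(r))\ \ge\ r\wedge L_{x,r}(\theta_x(r))
\end{equation}
for every $x\in\{0,1/m,\dots,(m-1)/m\}$ such that $\theta_x(r)>\alpha\hat b$. Let
$\hat r$ be the largest feasible value, or $0$ if there is none. The
\emph{envelope procedure} $\Renv$ rejects the $m\hat r$ smallest $p$-values, with
ties broken by a fixed rule.
\end{definition}

\begin{theorem}\label{th_control}
For every $m$, if $\bp$ is PRDS on $\cH_0$, then $\FDR(\Renv)\le\alpha$. Moreover,
$\Renv$ is symmetric and non-increasing, and for every $\bp$ it contains the
rejection set of the LSU at level $\alpha$.
\end{theorem}

To explain \eqref{eq_theta}, note that $\alpha r/(1+r-2x)$ is the point where
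$L_{x,r}$ touches the lower envelope of the lines $(L_{y,r})_y$. Under PRDS we
need thresholds that are non-decreasing in $r$, and this point is so exactly when
$x\le1/2$. For $x>1/2$ we freeze it at $r=x/(1-\alpha)$, which gives $\tau_x$.

\begin{remark}
Checking one inequality for each possible number of true nulls is an instance of
the e-closure principle \citep{Xu25}. The way of doing so under PRDS is due to
\citet{Goe26}, who combined a counting inequality with a lemma of \citet{BR08};
Lemma~\ref{lem_count} is a form of his Lemma~10. What is new here is the choice
\eqref{eq_theta} and the optimality theory of the next section.
\end{remark}

\section{Optimality under positive dependence}\label{sec_opt}

\subsection{The largest attainable rejection rate}

For $r\in(0,1]$, put $x_r=(1-\alpha)r$ and define on $[0,1]$ the concave
distribution function
\[
E_r(t)=\min_{0\le x\le x_r}L_{x,r}(t)=
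\begin{cases}
t/\alpha & \text{if } t\le\frac{\alpha r}{1+r},\\[1mm]
\dfrac{1+r}2-\dfrac{\alpha r}{4t}-\dfrac{(1-r)^2t}{4\alpha r}
 & \text{if } \frac{\alpha r}{1+r}\le t\le\frac{\alpha r}{1-r+2\alpha r},\\[3mm]
x_r+(1-x_r)t & \text{if } t\ge\frac{\alpha r}{1-r+2\alpha r}.
\end{cases}
\]
These functions are non-decreasing in $r$. With $\sup\emptyset=0$, set
\[
r^*(G)=\sup\{r\in(0,1]:\ G\ge E_r\text{ on }[0,1]\}.
\]

\begin{theorem}\label{th_limit}
Let $G$ be a concave distribution function.
\begin{enumerate}
\item[(i)] Every valid sequence $R$ satisfies $\rho(R,G)\le r^*(G)$. If the $R_m$
are also symmetric and non-increasing, then $\limsup|R_m|/m\le r^*(G)$ almost
surely under $\Pro_G$.
\item[(ii)] If $G\in\cG$ and $0<r<r^*(G)$, there is a sequence $R$, depending only
on $r$ and $\alpha$, that controls the FDR at level $\alpha$ under arbitrary
dependence and satisfies $\rho(R,G)\ge r$.
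\end{enumerate}
\end{theorem}

Thus $r^*(G)$ is the exact limit at a given $G\in\cG$, whether FDR control is
required under PRDS or under arbitrary dependence. The proof of (i) uses only
distributions in which the null $p$-values are exactly uniform and independent of
the other $p$-values.

\begin{remark}
The function $E_r$ takes the value $r$ at $\alpha r/(1-x_r)$, the critical value
of the asymptotically optimal rejection curve of \citet{FDR09}. That curve,
designed for independence, asks for $G\ge E_r$ at this single point. Validity
under PRDS requires it everywhere.

In particular, the oracle is out of reach if $G\in\cG$, $\pi_0>\alpha$ and $F<1$
on $[0,1)$, as for Gaussian alternatives. Indeed, its rate $r$ satisfies
$r=G(\alpha r/\pi_0)<\alpha r+1-\pi_0$, so that $1-x_r>\pi_0$. Hence
$G(\alpha r/(1-x_r))<r$, which gives $r^*(G)<r$.
\end{remark}

\subsection{Attaining the optimal rate with a single procedure}

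The procedure of Theorem~\ref{th_limit}(ii) must be given its target $r$ in
advance. Our main result is that, under PRDS, the envelope procedure needs no such
information.

\begin{theorem}\label{th_opt}
Let $G\in\cG$.
\begin{enumerate}
\item[(i)] If $G\in\cG(1/2)$, then $\hat r\to r^*(G)$ almost surely under $\Pro_G$.
\item[(ii)] The same holds in every Dirac-uniform configuration. There,
$r^*(G)=1\wedge\frac{1-\pi_0}{1-\alpha}$ is the rate of the oracle.
\item[(iii)] In all cases,
\[
\rho(\Renv,G)\ \ge\ \max\Big\{\tfrac{27}{28}\,r^*(G),\ \ r^*(G)\wedge b_{2\alpha}(G)\Big\}.
\]
\end{enumerate}
\end{theorem}

One would like a valid procedure that attains $r^*(G)$ on all of $\cG$. The next
result shows that none exists, and that the range in (i) is the largest possible.

\begin{theorem}\label{th_half}
For every $\pi<1/2$, there are $G_1,G_2\in\cG(\pi)$ and $\delta>0$ such that no
valid sequence $R$ satisfies $\rho(R,G_j)\ge r^*(G_j)-\delta$ for both $j=1$ and
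$j=2$.
\end{theorem}

\subsection{Comparison to other adaptive procedures}

On $\cG(1/2)$, the results above show that the envelope procedure is
asymptotically at least as powerful as any valid procedure, including those of
\citet{BR09}. For closed BH the comparison extends to all of $\cG$.

\begin{proposition}\label{prop_cbh}
Let $R$ be the closed BH procedure, or any other ``BH-like method'' of
\citet{Goe26}. Then $\rho(R,G)\le\rho(\Renv,G)$ for every $G\in\cG$. The
inequality is strict in every Dirac-uniform configuration.
\end{proposition}

As an illustration, take $\alpha=0.05$ and $\pi_0=1/2$. Let $40\%$ of the
hypotheses be strong signals, with $p$-value $0$, and let $10\%$ be weak signals,
with $p$-values uniform on $[0,0.05]$. Then $G(t)=(0.4+2.5t)\wedge(0.5+0.5t)$. The
first of these lines is $L_{0.4,\,48/95}$, and $r^*(G)=48/95$. The limits are
given below; the bound for closed BH comes from \eqref{eq_cbh}.

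\begin{center}
\begin{tabular}{lcc}
\hline
Procedure & Rejection rate & Weak signals detected\\
\hline
Two-stage procedure \eqref{eq_BR} & $0.427$ & $21\%$\\
LSU & $0.457$ & $46\%$\\
Closed BH & $\le0.479$ & $\le63\%$\\
Envelope procedure (optimal) & $0.505$ & $84\%$\\
Oracle (not attainable) & $0.526$ & $100\%$\\
\hline
\end{tabular}
\end{center}

We turn to three plug-in procedures that control the FDR under independence, in
the form given by \citet{BR09}. Each has a parameter $\lambda\in(0,1)$. With
$a=\alpha(1-\lambda)$, each is the LSU at level $am/(m-k+1)$, where $k$ is
\begin{itemize}
\item the number of $p$-values at most $\lambda$, for Storey-$\lambda$;
\item the number of rejections of the LSU at level $\lambda$, for BKY06-$\lambda$;
\item the number of rejections of the step-up procedure with
$\Delta(i)=\lambda\wedge\frac{ai}{m-i+1}$, for BR-2S-$\lambda$.
\end{itemize}

\begin{proposition}\label{prop_plugin}
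If $\lambda<2a$, each of these procedures satisfies
$\liminf_m\wFDR(R_m)\ge 4a^2/(4a-\lambda)$.
\end{proposition}

For the choice $\lambda=\alpha$ of \citet{BR09}, the bound is
$4\alpha(1-\alpha)^2/(3-4\alpha)>\alpha$. The original two-stage procedure of
\citet{BKY06} takes $\lambda=\alpha/(1+\alpha)$ and omits the ``$+1$''. The same
proof applies and gives $4\alpha/(3+3\alpha)$, which exceeds $\alpha$ when
$\alpha<1/3$. At $\alpha=5\%$ it is about $6.3\%$. For Storey's procedure, failure
under PRDS was already known \citep{HJ15}.

\begin{remark}
Apart from the inclusion of the LSU, these comparisons are asymptotic. For a given
vector $\bp$, closed BH or the procedure \eqref{eq_BR} may reject more than
$\Renv$. In particular, the condition at $x=0$ forces
$\hat b\ge\hat r/(1+\hat r)$. Hence $\Renv$ coincides with the LSU unless the
latter makes at least about $\sqrt m$ rejections.
\end{remark}

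\section{Conclusion and discussion}\label{sec_concl}

The curves $E_r$ describe exactly how much adaptivity is compatible with FDR
control under PRDS. A single procedure reaches this limit on the range
$\pi_0\ge1/2$, and on no larger range of this form. For smaller $\pi_0$, not
knowing $G$ costs at most a fraction $1/28$ of the rejections.

We do not claim that $27/28$ is the best constant, and we have not treated
non-concave $G$. Our negative results use PRDS distributions with two or three
latent states. They leave open what can be done in smaller models, such as
equicorrelated Gaussian statistics.

\section{Proofs of the results}\label{sec_proofs}

\subsection{Proofs for Section~\ref{sec_new}}

Write $V(t)=|\{h\in\cH_0:p_h\le t\}|$.

\begin{lemma}\label{lem_count}
Let $x=m_1/m<1$, and let $R$ consist of the $mr\ge1$ smallest $p$-values. If
$0<t\le\alpha r/(1-x)$ and $\hG(t)\ge r\wedge L_{x,r}(t)$, then
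\[
\FDP(R)\le\frac{\alpha V(t)}{m_0\,t}.
\]
\end{lemma}

\begin{proof}
Put $\eta=(1-x)t/(\alpha r)\le1$ and $N=m\hG(t)$. The claim is that
$\eta|R\cap\cH_0|\le V(t)$. If $N\ge mr$, every rejected $p$-value is at most $t$,
and the claim follows. Otherwise $N\ge mL_{x,r}(t)=m_1+\eta(mr-m_1)$, so that
\[
\eta(mr-N)\le(1-\eta)(N-m_1)\le(1-\eta)V(t).
\]
In this case $R$ contains all $p$-values up to $t$ and $mr-N$ others. Therefore
$\eta|R\cap\cH_0|\le\eta V(t)+\eta(mr-N)\le V(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_control}]
Symmetry is clear. Lowering a $p$-value cannot decrease $\hG$ or $\hat b$, so
feasible values remain feasible and $\hat r$ is non-increasing. If $\hat b>0$, then
$\hat b$ is feasible, because $\hG(t)\ge\hat b$ for $t>\alpha\hat b$. Thus
$\hat r\ge\hat b$, and $\Renv$ contains the rejection set of the LSU.

For the FDR bound we may assume $m_0>0$. Let $x=m_1/m$ and
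\[
T=\alpha\hat b\vee\theta_x(\hat r).
\]
Since $\theta_x$ is non-decreasing, $T$ is non-increasing in each $p$-value.
Suppose that $r=\hat r>0$. Then $0<T\le\alpha r/(1-x)$, and we claim that
$\hG(T)\ge r\wedge L_{x,r}(T)$.

If $\theta_x(r)>\alpha\hat b$, this is \eqref{eq_feas}. Otherwise $T=\alpha\hat b$
and $\hG(T)=\hat b$, and there are two cases. If $x\ge r$ or $x>1/2$, then
$\theta_x(r)\ge\alpha r$ (note that $\tau_x\ge\alpha$ for $x>1/2$), whence
$\hat b\ge r$. If $x<r$ and $x\le1/2$, then $\hat b\ge r/(1+r-2x)\ge r/(1+r-x)$,
whence
\[
\hat b-L_{x,r}(\alpha\hat b)=x\Big(\frac{\hat b\,(1+r-x)}{r}-1\Big)\ge0 .
\]
This proves the claim. Lemmas~\ref{lem_count} and~\ref{lem_prds} now give
\[
\FDR(\Renv)\le\frac{\alpha}{m_0}\sum_{h\in\cH_0}
\E\Big[\frac{\mathbf 1\{p_h\le T\}}{T}\,\mathbf 1\{T>0\}\Big]\le\alpha .\qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{sec_opt}}

We shall use $L_{x_r,r}(t)=x_r+(1-x_r)t$ and the identity
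\begin{equation}\label{eq_diff}
L_{x,r}(t)-L_{y,r}(t)=(x-y)\Big(1-\frac{(1+r-x-y)\,t}{\alpha r}\Big).
\end{equation}
For $t>0$, it gives
\begin{equation}\label{eq_square}
L_{x,r}(t)=L_{y,r}(t)+\frac{t}{\alpha r}(x-y)^2
\qquad\text{when}\quad y=\frac12\Big(1+r-\frac{\alpha r}{t}\Big).
\end{equation}
The explicit formula for $E_r$ follows by projecting this $y$ onto $[0,x_r]$.

\begin{lemma}\label{lem_env}
Let $r\in(0,1]$ and $x,t\in[0,1]$.
\begin{enumerate}
\item[(a)] If $x\le x_r$ and $t=\alpha r/(1+r-2x)$, then $E_r(t)=L_{x,r}(t)$.
\item[(b)] If $x\ge x_r$ and $t\ge\alpha r/(1-x+\alpha r)$, then
$E_r(t)\ge L_{x,r}(t)$.
\item[(c)] $E_r$ is non-decreasing in $r$. If $G\in\cG$ and $r<r^*(G)$, then
$G>E_r$ on $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq_square}. In (b), we have
$t\ge\alpha r/(1-r+2\alpha r)$, so $E_r(t)=L_{x_r,r}(t)$. It remains to apply
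\eqref{eq_diff} with $y=x_r$, noting that $1+r-x-x_r=1-x+\alpha r$.

For (c), let $r<r'$ and $t\in(0,1)$, and write $E_{r'}(t)=L_{y,r'}(t)$ with
$0\le y\le x_{r'}$.
\begin{itemize}
\item If $0<y\le x_r$, then $L_{y,r'}(t)>L_{y,r}(t)\ge E_r(t)$.
\item If $y>x_r$, then $L_{y,r'}(t)\ge y+(1-y)t>x_r+(1-x_r)t\ge E_r(t)$.
\item If $y=0$, then $E_{r'}(t)=t/\alpha\ge E_r(t)$.
\end{itemize}
So $E_r(t)\le E_{r'}(t)$, with equality only if both sides equal $t/\alpha$.

Now choose $r'>r$ with $G\ge E_{r'}$, and suppose that $G(t)=E_r(t)$. Then both
equal $t/\alpha$, so $t\le\alpha r/(1+r)<t'$, where $t'=\alpha r'/(1+r')$. The
concave function $u\mapsto G(u)-u/\alpha$ is non-negative at $0$ and at $t'$, and
vanishes at the interior point $t$. It is therefore zero on $[0,t']$ and
non-positive afterwards. This contradicts $G\in\cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_limit}(i)]
Let $R$ be any sequence of procedures, and suppose that $r>0$ and
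$\Pro_G(|R_m|\ge rm)\to1$ along a subsequence. Let $g$ be the right derivative of
$G$, which is non-increasing on $(0,1)$. Fix $t\in(0,1)$ with $c=g(t)>0$, and let
$x=G(t)-ct\in[0,1)$ be the intercept of the tangent at $t$. Then
\[
\int_0^1 g\wedge c=ct+1-G(t)=1-x .
\]
We apply Lemma~\ref{lem_mix} with $w_1=1\wedge(g/c)$ and $w_2=1-w_1$, so that
$q_1=(1-x)/c\le1$. The second state is omitted if $q_1=1$. Since $w_1$ is
non-increasing and $w_2$ is non-decreasing, $F_1(u)\ge u\ge F_2(u)$. The measure
$(1-x)F_1$ has density $g\wedge c$, so $G=xH+(1-x)F_1$ for some distribution
function $H$. We take $H_1=H_2=H$, $r_1=r$ and $r_2=0$. If $x<r$, the lemma gives,
along the subsequence,
\begin{equation}\label{eq_tangent}
\liminf\wFDR(R_m)\ \ge\ \frac{(1-x)(r-x)}{c\,r}.
\end{equation}

Assume now that $R$ is valid. If $x\le x_r$, then \eqref{eq_tangent} shows that
$c$ is at least the slope of $L_{x,r}$, so $G(t)=x+ct\ge L_{x,r}(t)\ge E_r(t)$. If
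$x>x_r$, then $c\ge1-x$ gives $G(t)\ge x+(1-x)t\ge E_r(t)$. At points where
$g(t)=0$ we have $G(t)=1$. Hence $G\ge E_r$, which proves the first assertion.

For the second, let $r^*(G)<r\le1$. Choose $\varepsilon>0$ so small that the
concave distribution function $G_\varepsilon=1\wedge(G+2\varepsilon)$ is below
$E_r$ at some point. Suppose that for infinitely many $m$ there is a vector
$\mathbf z_m$ with $|R_m(\mathbf z_m)|\ge rm$ whose empirical distribution
function is at most $G+\varepsilon$. Under $\Pro_{G_\varepsilon}$, with
probability tending to one, $\hG\ge1\wedge(G+\varepsilon)$ everywhere. On this
event each order statistic of $\bp$ is at most the corresponding one of
$\mathbf z_m$, so $|R_m(\bp)|\ge rm$. The first part of the proof then gives
$G_\varepsilon\ge E_r$, a contradiction. By the Glivenko--Cantelli theorem,
$\Pro_G$-almost surely $|R_m|<rm$ for all large $m$.
\end{proof}

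\begin{proof}[Proof of Theorem~\ref{th_limit}(ii)]
Put $r_m=\lceil rm\rceil/m$ and
\[
\vartheta_x(r)=1\wedge\frac{\alpha r}{1-x+(r-x)_+}.
\]
Let $R_m$ reject the $mr_m$ smallest $p$-values if
\begin{equation}\label{eq_tuned}
\hG(\vartheta_x(r_m))\ge r_m\wedge L_{x,r_m}(\vartheta_x(r_m))
\quad\text{for all }x\in\{0,1/m,\dots,(m-1)/m\},
\end{equation}
and reject nothing otherwise. Lemma~\ref{lem_count} applies with the deterministic
threshold $t=\vartheta_{m_1/m}(r_m)$. Since $\E V(t)\le m_0t$, the FDR is at most
$\alpha$ under any dependence.

For every $x\in[0,1]$, we have
\begin{equation}\label{eq_strict}
G(t)>r\wedge L_{x,r}(t)
\end{equation}
at $t=\vartheta_x(r)$. If $t=1$, this holds because $r<1$. Otherwise it follows
from Lemma~\ref{lem_env}(c), together with (a) if $x\le x_r$, and with (b) if
$x\ge x_r$, since then $(r-x)_+\le\alpha r$. Both sides of \eqref{eq_strict} are
jointly continuous in $(x,r)\in[0,1]\times(0,1]$. Their difference is therefore
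bounded below by a positive constant, uniformly in $x$ and in a neighbourhood of
$r$. By the Glivenko--Cantelli theorem, almost surely \eqref{eq_tuned} holds for
all large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_opt}]
Theorems~\ref{th_control} and~\ref{th_limit}(i) give $\limsup\hat r\le r^*(G)$
almost surely. For the lower bounds, let $0<r<r^*(G)$. The function $\theta_x(r)$
is also jointly continuous, with values in $(0,1]$. By the argument just given,
$\liminf\hat r\ge r$ almost surely provided that \eqref{eq_strict} holds at
$t=\theta_x(r)$ for every $x\in[0,1]$.

For $x\le1/2$ this has been shown, since $\theta_x(r)=\vartheta_x(r)$. For
$x>1/2$, note that
\begin{equation}\label{eq_tau}
\tau_x=\frac{\alpha v}{1-x+\alpha v}\ \text{ with }v=\frac{x}{1-\alpha},
\qquad\text{and}\qquad 2\alpha x\le\tau_x\le\frac{\alpha x}{1-x}.
\end{equation}
If in addition $x\ge x_r$, then $v\ge r$, so
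$\theta_x(r)\ge\alpha r/(1-x+\alpha r)$ and \eqref{eq_strict} follows as before.
It remains to consider
\begin{equation}\label{eq_range}
1/2<x<x_r,\qquad\text{where }\theta_x(r)=\tau_x<1 .
\end{equation}

(i) Comparing $E_r(t)\le G(t)\le1-\pi_0+\pi_0t$ near $t=1$ shows that
$x_r\le1-\pi_0$. If $\pi_0\ge1/2$, the range \eqref{eq_range} is empty.

(ii) The same comparison and the bound $E_r\le L_{x_r,r}$ show that $G\ge E_r$ if
and only if $x_r\le1-\pi_0$. This gives the value of $r^*(G)$, which is also the
solution of the oracle's equation $r=1\wedge(1-\pi_0+\alpha r)$. In the range
\eqref{eq_range} we have $v<r$, so $\tau_x\le\alpha r/(1-x+\alpha r)$. By
\eqref{eq_diff}, $L_{x,r}(\tau_x)\le L_{x_r,r}(\tau_x)<G(\tau_x)$.

(iii) First let $r=\frac{27}{28}r'$ with $r'<r^*(G)$. Take $x$ in
\eqref{eq_range} and $t=\tau_x$, and let $y=\frac12(1+r'-\alpha r'/t)$. Then
\[
0\le y-x=\frac{(2x-1)(x_{r'}-x)}{2x}\le\frac{(2x-1)(1-x)}{2x}.
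\]
With $z=(1-x)/x\in(0,1)$, it follows that
\[
\frac{(x-y)^2}{x(1-x)}\le\frac{z(1-z)^2}{4}\le\frac1{27}.
\]
By Lemma~\ref{lem_env}(c) and \eqref{eq_square},
\[
G(t)>E_{r'}(t)\ge L_{x,r'}(t)-\frac{t}{\alpha r'}(x-y)^2
=L_{x,r}(t)+\frac{t}{\alpha r'}\Big(\frac{x(1-x)}{27}-(x-y)^2\Big)\ge L_{x,r}(t).
\]
This proves the first bound.

Next let $r<r^*(G)\wedge b_{2\alpha}(G)$, so that $G(2\alpha r)>r$, and take $x$
in \eqref{eq_range}. If $\tau_x\ge2\alpha r$, then $G(\tau_x)>r$ and we are done.
Otherwise $\tau_x\in[\alpha,2\alpha r]$. We have $G>L_{1/2,r}$ at $\alpha$, by
Lemma~\ref{lem_env}(a) and (c), and also at $2\alpha r$, where $L_{1/2,r}$ equals
$r$. By concavity, $G(\tau_x)>L_{1/2,r}(\tau_x)$. Finally, \eqref{eq_tau} gives
\[
(\tfrac12+r-x)\,\tau_x-\alpha r\ \ge\ \alpha(2x-1)(r-x)\ \ge\ 0,
\]
so $L_{1/2,r}(\tau_x)\ge L_{x,r}(\tau_x)$ by \eqref{eq_diff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_half}]
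\emph{The two distributions.} Choose $1/2<x<\bar x<(1-\alpha)\wedge(1-\pi)$, and put
\[
r_1=\frac{\bar x}{1-\alpha},\qquad r_2=\frac{x}{1-\alpha},\qquad
t_j=\frac{\alpha r_j}{1+r_j-2x}.
\]
Since $r_1>r_2$ and $x>1/2$, we have $t_1<t_2<1$. Choose $x'\in(0,x)$ so close to
$x$ that
\[
s=\frac{\alpha r_2}{1+r_2-x-x'}\in(t_1,t_2),
\]
and define
\[
G_1=\min_{x\le y\le\bar x}L_{y,r_1},\qquad G_2=L_{x',r_2}\wedge L_{x,r_2}.
\]
These are concave distribution functions with an atom at $0$ and slopes at least
$1-\bar x$. So they belong to $\cG(\pi)$. Also $G_j\ge E_{r_j}$, so
$r^*(G_j)\ge r_j$. By \eqref{eq_diff}, $G_2$ has a constant slope $c'>1-x$ on
$(0,s)$, and $G_2(u)=x+(1-x)u$ on $[s,1]$.

Let $F_1=(G_1-x)/(1-x)$. This is a concave distribution function with a bounded
non-increasing density $f$, and it is not the uniform one. Put $\gamma=F_1(s)/s>1$.
Since $s>t_1$, \eqref{eq_diff} gives $L_{y,r_1}(s)<L_{x,r_1}(s)$ for $y$ slightly
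larger than $x$. Hence $G_1(s)<L_{x,r_1}(s)$, that is,
\begin{equation}\label{eq_gap}
\alpha\gamma<1-x/r_1 .
\end{equation}

\emph{A model with three states.} Take $\varepsilon>0$ so small that
$\varepsilon f\le1/2$ and $(1-x)/(1-\varepsilon\gamma)\le c'$. Set
\[
w_1=\varepsilon f,\qquad w_3=\varepsilon(\gamma-f)\mathbf 1_{(s,1]},\qquad
w_2=1-w_1-w_3 .
\]
By concavity, $f\le\gamma$ on $(s,1]$. So the three functions are non-negative,
$w_1$ is non-increasing and $w_3$ is non-decreasing. Their integrals are
$q_1=\varepsilon$, $q_2=1-\varepsilon\gamma$ and $q_3=\varepsilon(\gamma-1)$.

Let $F_j$ have density $w_j/q_j$. On $[s,1]$ we have $F_2(u)=u$. On $[0,s]$, where
$F_1(u)\ge\gamma u$,
\[
F_2(u)=\frac{u-\varepsilon F_1(u)}{1-\varepsilon\gamma}\le u .
\]
The function $F_3$ is convex and vanishes on $[0,s]$. Therefore $F_1\ge F_2\ge F_3$.

Put $H_1\equiv1$ and $H_2=H_3=(G_2-(1-x)F_2)/x$. The function $H_2$ is positive at
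$0$, is non-decreasing on $[0,s]$ by the choice of $\varepsilon$, and equals $1$ on
$[s,1]$. So it is a distribution function, and $G_j=xH_j+(1-x)F_j$ for $j=1,2$.

\emph{Conclusion.} By \eqref{eq_gap} and $1-x/r_2=\alpha$,
\[
q_1(1-x/r_1)+q_2(1-x/r_2)>\varepsilon\alpha\gamma+(1-\varepsilon\gamma)\alpha=\alpha .
\]
For small $\delta>0$, the left side still exceeds $\alpha$ when each $r_j$ is
replaced by $r_j-2\delta>x$. By Lemma~\ref{lem_mix}, a sequence with
$\rho(R,G_j)\ge r_j-\delta$ for $j=1,2$ cannot be valid.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_cbh}]
We recall what is needed from \citet[Section~2 and Theorems~8 and~12]{Goe26},
writing $n=m-s$ for his index $s$. A BH-like method is valid, and is specified by
\emph{integers} $h_{k,n}\ge k$. For $n\ge1$, these satisfy $h_{k,n}=k$ when
$k\le n+1$. For larger $k$, they satisfy
\[
h_{k,n}\le\frac{n(k-n-1)\,h_{k-1,n}}{n(k-n)-h_{k-1,n}}
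\]
whenever the denominator is positive. If the method makes $K\ge1$ rejections, then
for each $n\le m-1$ there is $k\le K$ with $h_{k,n}\ge K$ and
$p_{(k)}\le a_{k,n}$. Here $a_{k,n}=\alpha k/(m-n)$ when $h_{k,n}=k$.

If $n\ge2$ and $h_{k-1,n}=k-1$, the displayed bound equals $k-1+(k-1)/(n-1)$. This
is less than $k+1$ for $k\le2n-2$. By induction, $h_{k,n}=k$ for all $k\le2n-2$.
Taking $n=\lceil K/2\rceil+1$, which is allowed when $m\ge5$, we obtain
\[
p_{(K)}\le\frac{\alpha K}{m-(K+3)/2}.
\]
Hence $u=\limsup K/m$ satisfies, almost surely, $u\ge\rho(R,G)$ and
\begin{equation}\label{eq_cbh}
G\Big(\frac{\alpha u}{1-u/2}\Big)\ge u .
\end{equation}
In particular $G(2\alpha u)\ge u$. The function $r\mapsto G(2\alpha r)-r$ is
concave and is positive for small $r>0$, so $u\le b_{2\alpha}(G)$. With
Theorems~\ref{th_limit}(i) and~\ref{th_opt}(iii),
\[
\rho(R,G)\le r^*(G)\wedge b_{2\alpha}(G)\le\rho(\Renv,G).
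\]

In a Dirac-uniform configuration, \eqref{eq_cbh} says that $\varphi(u)\ge0$, where
$\varphi(u)=1-\pi_0+\pi_0\alpha u/(1-u/2)-u$ is convex. We have
$\varphi(1)=\pi_0(2\alpha-1)<0$. If $r^*=r^*(G)<1$, then
$\pi_0=1-(1-\alpha)r^*<1-r^*/2$, which gives $\varphi(r^*)<0$. So $\varphi<0$ on
$[r^*,1]$, and $u<r^*=\rho(\Renv,G)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_plugin}]
Fix $\beta\in(0,1)$. Let $G$ be piecewise linear through the points $(0,0)$,
$(\beta\lambda/2,1/2)$, $(2\beta a,1)$ and $(1,1)$. It is concave because
$\lambda<2a$. Put $i=\lceil m/2\rceil+1$. Since $G(\lambda/2)>1/2$, we have
$p_{(i)}\le\lambda/2$ with probability tending to one. On this event $k\ge i$ for
each of the three procedures. The second stage then has level at least $2a$ and
rejects every hypothesis.

The middle segment of $G$ has slope $c=1/(\beta(4a-\lambda))$, and its intercept
$x$ satisfies $1-x=2a/(4a-\lambda)$. Inequality \eqref{eq_tangent} with $r=1$ gives
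the lower bound $4\beta a^2/(4a-\lambda)$. Let $\beta\to1$.
\end{proof}

\section{Probabilistic lemmas}\label{sec_lemmas}

The first lemma is due to \citet[Lemma~3.2 and its application to PRDS]{BR08}.

\begin{lemma}\label{lem_prds}
Let $\bp$ be PRDS on $\cH_0$, and let $T=T(\bp)\ge0$ be measurable and
non-increasing in each $p$-value. Then, for every $h\in\cH_0$,
\[
\E\Big[\frac{\mathbf 1\{p_h\le T\}}{T}\,\mathbf 1\{T>0\}\Big]\le1 .
\]
\end{lemma}

The second lemma yields all our negative results. It realizes several i.i.d.\
models as the latent states of one PRDS model.

\begin{lemma}\label{lem_mix}
Let $w_1,\dots,w_J$ be non-negative functions on $[0,1]$ with sum $1$, such that
$w_1+\dots+w_j$ is non-increasing and $q_j=\int_0^1w_j>0$ for each $j$. Let $F_j$
be the distribution function with density $w_j/q_j$, and assume that
$F_1\ge\dots\ge F_J$. Let $H_1\ge\dots\ge H_J$ be distribution functions on
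$[0,1]$, let $x\in[0,1)$, and put $G_j=xH_j+(1-x)F_j$.

Suppose that, along a sequence of values of $m$, $\Pro_{G_j}(|R_m|\ge r_jm)\to1$
for each $j$. Then, along that sequence,
\[
\liminf\wFDR(R_m)\ \ge\sum_{j:\,r_j>x}q_j\Big(1-\frac{x}{r_j}\Big).
\]
\end{lemma}

\begin{proof}
Fix $\cH_0$, and draw $Z$ with $\Pro(Z=j)=q_j$. Given $Z=j$, draw the $p$-values
independently, from $F_j$ on $\cH_0$ and from $H_j$ elsewhere. For $h\in\cH_0$, the
variable $p_h$ has density $\sum_jw_j=1$, and $\Pro(Z=j\mid p_h=u)=w_j(u)$.

Let $D$ have a non-decreasing indicator. Let $\phi_j(u)$ be the probability, given
$Z=j$, that $\bp$ lies in $D$ after $p_h$ is replaced by $u$. This is
non-decreasing in $u$. It is also non-decreasing in $j$, by the quantile coupling
of each coordinate. The distribution $(w_j(u))_j$ is stochastically non-decreasing
in $u$. So for $u\le u'$,
\[
\Pro(\bp\in D\mid p_h=u)=\sum_jw_j(u)\phi_j(u)\le\sum_jw_j(u')\phi_j(u)
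\le\Pro(\bp\in D\mid p_h=u').
\]
Thus $\bp$ is PRDS on $\cH_0$, and the FDR in this model is at most $\wFDR(R_m)$.

Now draw $\cH_0$ at random, independently of $Z$, by including each hypothesis
independently with probability $1-x$. The expected FDP is still at most
$\wFDR(R_m)$. Given $Z=j$, the $p$-values are i.i.d.\ with distribution $G_j$, and
$m_1/m\to x$ in probability. When $r_j>0$, we have $\FDP(R_m)\ge1-m_1/(r_jm)$ on
the event $|R_m|\ge r_jm$. Since the FDP is always non-negative, summing over the
states with $r_j>x$ gives the result.
\end{proof}

\end{document}
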